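\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{Pandora's Problem with General Risk and Time Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Pandora's problem, a searcher inspects random alternatives at a cost and keeps the best one. Weitzman [1979] proved that a risk-neutral searcher who discounts exponentially can fix the order of inspection in advance. He named risk aversion and a binding time horizon among the features that his theory leaves out.

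We determine exactly which preferences preserve a fixed order. For a smooth utility $U(t,v)$ of the time spent and the value found, a fixed order is always optimal if and only if three conditions hold: the attitude to risk in $v$ does not depend on $t$, the marginal price of time never rises, and its relative rate of decline is nonincreasing in $v$. Thus risk aversion preserves a fixed order only when it is constant. Discounting, or a random deadline, preserves it exactly when the discount function is log-convex. This class includes hyperbolic discounting, for which Weitzman's reservation values fail. The positive result also holds when the time needed to inspect a set of alternatives is submodular.
\end{abstract}

\section{Introduction}

Pandora's problem \cite{Weitzman79} is the standard model of search among heterogeneous alternatives. There are $n$ boxes with independent random values. A searcher opens them one at a time, spending time or money on each. She may halt at any point and take the largest value she has seen. Weitzman showed that she should give each box a reservation value and open the boxes in decreasing order of these numbers. What she observes affects when she stops, but never which box comes next.

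This conclusion rests on specific preferences: the searcher is risk neutral and discounts at a constant rate. At the end of his paper, Weitzman lists the features for which his model makes no provision, and both risk aversion and a binding time horizon are on the list. Both are common in practice. A job seeker lives on her savings while she searches. A research team may be overtaken by a competitor at an unknown date. A planner who is unsure of the right interest rate discounts at a declining rate \cite{Weitzman01}.

We therefore let the searcher maximize the expectation of a general utility $U(t,v)$, where $t$ is the total time or money spent and $v$ is the value taken. Risk aversion is the case $U(t,v)=u(v-t)$. General discounting is the case $U(t,v)=D(t)v$. The latter also describes a random deadline after which nothing can be collected, with $D(t)$ the probability that the deadline is at least $t$. With such preferences, the best box to open next may depend on what has been seen.

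\begin{example}
The deadline is one day. Box $1$ takes no time and holds $0$ or $4$ with equal probability. Boxes $2$ and $3$ take one day each. Box $2$ holds $4$, and box $3$ holds $0$ or $6$ with equal probability. The searcher can open box $1$, and continue with box $2$ if she saw $0$ and with box $3$ if she saw $4$. This earns $4.5$ in expectation. No fixed order earns more than $4$.
\end{example}

We ask for which utilities $U$ a fixed order is optimal in every instance. Any rule that ranks a box by its own parameters and the elapsed time produces a fixed order. So where the answer is negative, no such index rule can be optimal either.

\subsection{Our Results}

Call $U$ \emph{smooth} if it is twice continuously differentiable and $U_v>0>U_t$. Define
\[
\ell(t,v)=-\frac{U_t(t,v)}{U_v(t,v)},\qquad \theta(t,v)=-\frac{\partial}{\partial t}\log \ell(t,v).
\]
Here $\ell$ is the marginal price of time in units of value, and $\theta$ is the relative rate at which this price falls. An instance may start at any time $t_0\ge0$, so that the problem left in the middle of a search is again an instance. Our main result answers the question for all smooth utilities.

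\vspace{0.1in}
\noindent{\bf Theorem 1 (see Theorem~\ref{thm:char}):} A smooth utility admits an optimal fixed order in every instance if and only if (i) $U(t,v)=D(t)g(v)-h(t)$ for some functions $D,g,h$, (ii) $\theta\ge0$, and (iii) $\theta$ is nonincreasing in $v$. If one of these fails, some instance with three boxes requires an adaptive order.
\vspace{0.1in}

Condition (i) is known in decision theory as utility independence \cite{KeeneyRaiffa}. The theorem gives quite different answers for risk and for time.

\vspace{0.1in}
\noindent{\bf Theorem 2 (see Corollary~\ref{cor:special} and Theorem~\ref{thm:discount}):} A smooth utility $u(v-t)$ always admits an optimal fixed order if and only if $u$ has constant absolute risk aversion. A utility $D(t)v$, smooth or not, always admits one if and only if $D$ is log-convex.
\vspace{0.1in}

Log-convexity is the usual definition of decreasing impatience \cite{Prelec04}. It holds for hyperbolic discounting, for every mixture of exponential discount functions, and for every deadline with a decreasing hazard rate.

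The positive parts of both theorems follow from one statement, in which the payoff may depend on the set of opened boxes and not just on a total time.

\vspace{0.1in}
\noindent{\bf Theorem 3 (see Theorem~\ref{thm:general}):} Suppose that taking the value $y$ after opening the set $S$ pays $D(S)y-h(S)$, and that these payoffs are admissible in the sense of Definition~\ref{def:adm}. Then a single order is optimal for all outside options at once.
\vspace{0.1in}

The case $D\equiv1$ with $h$ submodular is the fixed-order theorem of Berger, Ezra, Feldman and Fusco \cite{BEFF23}. Our results concern the structure of optimal strategies. We do not give an efficient algorithm for finding the order.

\subsection{Our Techniques}

Reservation values of single boxes cannot prove these results, because they do not even tell the searcher when to stop.

\begin{example}
Let $U(t,v)=v/(1+t)$ and let the outside option be $1$. Two boxes take one unit of time each, and each holds $8$ with probability $1/8$ and $0$ otherwise. Opening one box and halting earns $15/16$, so neither box is worth opening on its own. Opening boxes until an $8$ appears or none is left earns $67/64$.
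\end{example}

\noindent\textbf{Sufficiency.}
We take three ideas from \cite{BEFF23}: replacing each box by Bernoulli boxes, working with \emph{impulsive} strategies, which halt at the first success, and bounding a sequence of boxes by splitting it into two subsequences. In \cite{BEFF23} the value terms of the two subsequences add up exactly, so only costs need to be compared. This fails for us, since the time spent on one subsequence rescales the values found in the other.

Instead, we view the delay caused by a box as an affine map, which sends a value obtained after the delay to an equally good value before it. A payoff is a composition of such maps. Postponing the delays of one subsequence can only raise this composition. The resulting maps need not commute, but condition (iii) fixes the sign of their commutators, so we can put them back in their original order. This bounds the sequence by an interleaving of two processes that do not interact, and a telescoping argument handles the interleaving.

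\vspace{0.1in}
\noindent\textbf{Necessity.}
We use two boxes with short durations. Which of them should go first, when both are to be tried, does not depend on the outside option. If any of the three conditions fails, we tune the boxes so that box $1$ should go first, while for a higher outside option the best strategy opens box $2$ alone.

\subsection{Related Work}

Earlier characterizations concern index rules. Olszewski and Weber \cite{OW15} study which rewards, as functions of all the values found, keep a Pandora rule optimal when costs are subtracted linearly. Choi \cite{Choi26} studies the economic restrictions behind search indices, and shows that gross substitutes is necessary for an index rule when several options can be selected. Rothkopf and Smith \cite{RS84} show that only linear and exponential delay costs give priority indices in scheduling. Berry and Fristedt \cite{BF85} show that Gittins's theorem \cite{Gittins79} is tied to geometric discounting. Index rules for exponential utility are known \cite{DPR07}, so the positive statement for constant risk aversion with additive costs is not new. A fixed order is a weaker requirement than an index rule, and it survives for a much larger class of preferences.

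The closest work is \cite{BEFF23}, which treats a risk-neutral searcher who does not discount and whose cost is a set function. It proves that a fixed order is optimal for submodular costs and need not be for fractionally subadditive ones. Adaptive orders are also needed when a box may be taken unopened \cite{Doval18}. Deadlines and time-dependent values have been studied through approximation algorithms \cite{FLX18,SS21,ABEFFRT25}.

Two further ingredients of our proof are classical. Building an order from a best initial block goes back to Sidney \cite{Sidney75}. Asking one plan to be optimal for every outside option is Whittle's condition for bandit superprocesses \cite{Whittle80}.

\section{Preliminaries}

An \emph{instance} has $n$ boxes with independent values $V_1,\dots,V_n$ in a nondegenerate interval $J$, an outside option $x\in J$, and a nondecreasing payoff function $\Phi_S:J\to\R$ for each $S\subseteq[n]$. We assume that every $\Phi_S(V_i)$ is integrable. A \emph{strategy} opens boxes one by one and sees their values. If it halts after opening the set $S$, it receives $\Phi_S(\max\{x,\max_{i\in S}V_i\})$. We write $\OPT(x)$ for the largest expected payoff.

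A strategy \emph{follows} an order of the boxes if the boxes it has opened always form a prefix of that order. The decision to halt may depend on the observations. An order is \emph{optimal} if some optimal strategy follows it. By backward induction, the best payoff is attained by a deterministic strategy, both overall and among the strategies that follow a given order.

\paragraph{Utilities.}
An instance \emph{of a utility} $U(t,v)$ has a starting time $t_0\ge0$, durations $t_1,\dots,t_n\ge0$, and payoffs $\Phi_S=U(t_0+\sum_{i\in S}t_i,\cdot)$. We say that $U$ has the \emph{fixed-order property} if each of its instances has an optimal order. A \emph{smooth} utility is a $C^2$ function on $[0,\infty)\times I$, for an open interval $I$, with $U_v>0>U_t$. All our counterexamples end with the following step.

\begin{observation}\label{obs:two}
Consider two boxes and two outside options $x<z$. Suppose that every optimal strategy for $x$ starts by opening box $1$, and every optimal strategy for $z$ starts by opening box $2$. Then some instance of $U$ with three boxes has no optimal order.
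\end{observation}
\begin{proof}
Take the outside option $x$, and add a box of duration $0$ that holds $x$ or $z$ with equal probability. Opening it first and continuing optimally earns $(\OPT(x)+\OPT(z))/2$, where $\OPT$ refers to the two original boxes. Conditioned on the new box holding $w$, no strategy earns more than $\OPT(w)$. A strategy that follows an order with $1$ before $2$ earns strictly less than this for $w=z$. One that follows an order with $2$ before $1$ earns strictly less for $w=x$.
\end{proof}

\paragraph{Affine payoffs.}
Suppose that $\Phi_S(y)=D(S)y-h(S)$ with $D(S)>0$. We regard $\Phi_S$ as an increasing bijection of $\R$, and define
\[
F_{A\mid S}=\Phi_S^{-1}\circ\Phi_{S\cup A}.
\]
Once $S$ is open, receiving $y$ after also opening $A$ is as good as receiving $F_{A\mid S}(y)$ at once. We write $F_{i\mid S}$ when $A=\{i\}$.

\begin{definition}\label{def:adm}
Affine payoffs are \emph{admissible} if the following hold.
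\begin{itemize}
\item[(P1)] $\Phi_T\le\Phi_S$ on $J$ whenever $S\subseteq T$.
\item[(P2)] $F_{A\mid S}\le F_{A\mid T}$ on $J$ whenever $S\subseteq T$ and $A\cap T=\emptyset$.
\item[(P3)] $F_{i\mid S}\circ F_{j\mid T}\le F_{j\mid T}\circ F_{i\mid S}$ on $\R$ whenever $i\notin S$, $S\cup\{i\}\subseteq T$ and $j\notin T$.
\end{itemize}
\end{definition}

Condition (P1) says that search is costly, and (P2) says that it becomes cheaper as more boxes are opened. Condition (P3) is automatic when the maps commute.

Composing all payoffs with $\Phi_\emptyset^{-1}$ changes neither the maps $F_{A\mid S}$ nor the optimal strategies. So we assume that $\Phi_\emptyset$ is the identity. The \emph{residual instance} after a set $K$ has the boxes outside $K$ and the payoffs $S\mapsto F_{S\mid K}$. Its maps are $F_{A\mid K\cup S}$, so it inherits admissibility.

\section{Nested Optimal Strategies for Bernoulli Boxes}\label{sec:bern}

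In this section the payoffs are admissible and every box is \emph{Bernoulli}. Box $i$ succeeds with probability $p_i$, and then holds the prize $y_i\in J$. With probability $q_i=1-p_i$ it is empty. We also assume that some $y^*\in J$ is strictly larger than all prizes.

Let $\pi=(\pi_1,\dots,\pi_k)$ be a sequence of distinct boxes, possibly empty. We identify a sequence with its set of boxes where convenient. Put $S_j=\{\pi_1,\dots,\pi_j\}$ and $Q_j=\prod_{i\in S_j}q_i$, and define
\begin{equation}\label{eq:W}
W_\pi(x)=\sum_{j=1}^k Q_{j-1}\,p_{\pi_j}\,\Phi_{S_j}(y_{\pi_j})+Q_k\,\Phi_{S_k}(x).
\end{equation}
The \emph{impulsive} strategy $\pi$ opens these boxes in order and halts at the first success. It earns at least $W_\pi(x)$, so $W_\pi\le\OPT$ on $J$. Write $W_{\pi\mid K}$ for the function \eqref{eq:W} in the residual instance after $K$.

We use three direct consequences of \eqref{eq:W}. First, $W_\pi$ is affine with slope $m(\pi)$, where
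\[
m(S)=D(S)\prod_{i\in S}q_i\ge0 .
\]
Second, for disjoint sequences $\sigma$ and $\tau$,
\begin{equation}\label{eq:concat}
W_{(\sigma,\tau)}=W_\sigma\circ W_{\tau\mid\sigma}.
\end{equation}
Third, by (P1),
\begin{equation}\label{eq:top}
W_{\pi\mid K}(x)\le x\quad\text{if $x\in J$ is at least as large as every prize.}
\end{equation}

\begin{theorem}\label{thm:bern}
There is an order of the boxes with the following property. For each $x\in J$ it has a prefix $\pi(x)$ with $\OPT(x)=W_{\pi(x)}(x)$, and the length of $\pi(x)$ is nonincreasing in $x$.
\end{theorem}

The main step is the next lemma. Consider an outside option at which the best sequences just break even. For all lower outside options, any such sequence can be placed in front without loss.

\begin{lemma}\label{lem:front}
Let $z\in J$ with $z<y^*$. Suppose that $W_\pi(z)\le z$ for all sequences $\pi$, and that $W_\sigma(z)=z$. Then for every sequence $\pi$ and every $x\in J$ with $x\le z$,
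\[
W_\pi(x)\le W_{(\sigma,\,\pi\setminus\sigma)}(x),
\]
where $\pi\setminus\sigma$ is $\pi$ with the boxes of $\sigma$ deleted.
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:bern}]
We use induction on $n$. The case $n=0$ is trivial. Let $\varphi=\max_\pi W_\pi$.

We first show that $\OPT(x)=\varphi(x)$. This is clear if halting at once is optimal. Otherwise some optimal strategy starts with a box $i$. Let $\tau(\cdot)$ be the prefixes that the induction hypothesis gives for the residual instance after $\{i\}$. If $y_i\le x$, then by (P1)
\[
\OPT(x)=\Phi_{\{i\}}\bigl(W_{\tau(x)\mid\{i\}}(x)\bigr)\le W_{\tau(x)}(x).
\]
If $y_i>x$, write $\alpha=\tau(y_i)$ and $\tau(x)=(\alpha,\beta)$. Then
\[
\OPT(x)=p_i\,\Phi_{\{i\}}\bigl(W_{\alpha\mid\{i\}}(y_i)\bigr)+q_i\,\Phi_{\{i\}}\bigl(W_{(\alpha,\beta)\mid\{i\}}(x)\bigr).
\]
Expand the right side by \eqref{eq:W}. It has the same terms as $W_{(\alpha,i,\beta)}(x)$, except that a success in $\alpha$ is paid by $\Phi_{S\cup\{i\}}$ in place of $\Phi_S$. By (P1), $\OPT(x)\le W_{(\alpha,i,\beta)}(x)$. Thus $\OPT=\varphi$.

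It remains to find the order. If $\varphi(x)=x$ on all of $J$, take any order and let every prefix be empty. Otherwise let
\[
z=\sup\{x\in J:\varphi(x)>x\}.
\]
By \eqref{eq:top}, $z$ is at most the largest prize. So $z\in J$ and $z<y^*$. By continuity, $\varphi(x)=x$ for all $x\ge z$ in $J$. There are finitely many sequences, so one nonempty sequence $\sigma$ has $W_\sigma(x)>x$ at points arbitrarily close to $z$. Hence $W_\sigma(z)=z$.

Apply the induction hypothesis to the residual instance after $\sigma$, and obtain an order $\tau$ with prefixes $\tau(x)$. By Lemma~\ref{lem:front} and \eqref{eq:concat}, the sequence $(\sigma,\tau(x))$ attains $\varphi(x)$ for every $x<z$. The empty sequence attains it for $x\ge z$. So the order $(\sigma,\tau)$ is as required.
\end{proof}

\subsection{Tools for Lemma~\ref{lem:front}}

The first tool concerns two lists of affine maps that are interleaved. When all slopes are at most $1$, it is a deterministic two-armed case of Gittins's theorem. Risk aversion produces larger slopes, so we give a proof that allows them.

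\begin{lemma}\label{lem:inter}
Let $z<y^*$ and $\mu\ge0$. Let $f_1,\dots,f_k$ be nondecreasing affine maps with $f_j(y^*)\le y^*$, each labeled $A$ or $B$. For $0\le j\le k$, let $f^A_j$ be the composition $f_1\circ\dots\circ f_j$ with the maps labeled $B$ omitted, and define $f^B_j$ symmetrically. Suppose that for all $j$ we have $f_j^A(z)\le z$ and $f_j^B(z)\le z$, and that $f^B_j$ has slope at least $\mu$. Then for all $x\le z$,
\[
f_1\circ\dots\circ f_k(x)-z\le\mu\,\bigl(f^A_k(x)-z\bigr).
\]
\end{lemma}
\begin{proof}
Append the constant map $f_{k+1}\equiv x$ with label $A$. The hypotheses still hold, since $x\le z$. Use the coordinate $e=(y^*-w)/(y^*-z)$, in which $y^*$ is $0$ and $z$ is $1$. Then $f_j$ becomes $e\mapsto b_j+m_je$ with $b_j,m_j\ge0$. For $X\in\{A,B\}$, the map $f^X_j$ becomes $e\mapsto L^X_j+M^X_je$. Here $L^X_0=0$, the numbers $L^X_j$ are nondecreasing in $j$, and $L^X_j+M^X_j\ge1$. Since $M^A_{k+1}=0$, we have $L^A_{k+1}\ge1$.

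The full composition is the constant
\[
E=\sum_{j=1}^{k+1}M^A_{j-1}M^B_{j-1}b_j
=\sum_{j=1}^{k+1}\Bigl[M^B_{j-1}\bigl(L^A_j-L^A_{j-1}\bigr)+M^A_{j-1}\bigl(L^B_j-L^B_{j-1}\bigr)\Bigr].
\]
We must show that $E-1\ge\mu(L^A_{k+1}-1)$.

Put $\alpha_j=(1-L^A_j)^+$ and $\beta_j=(1-L^B_j)^+$. Then $M^A_j\ge\alpha_j$ and $M^B_j\ge\max\{\beta_j,\mu\}$. Each increment of $L^B$ is at least the decrement of $\beta$. Each increment of $L^A$ is the decrement of $\alpha$ plus the increment of $(L^A-1)^+$. All these quantities are nonnegative. Therefore
\[
E\ge\sum_{j=1}^{k+1}\Bigl[\beta_{j-1}(\alpha_{j-1}-\alpha_j)+\alpha_{j-1}(\beta_{j-1}-\beta_j)\Bigr]+\mu\,(L^A_{k+1}-1).
\]
At each step at most one of $\alpha$ and $\beta$ changes. So the sum telescopes to $\alpha_0\beta_0-\alpha_{k+1}\beta_{k+1}=1$.
\end{proof}

The second tool splits a sequence into two parts that do not interact. It plays the role of the splitting lemma of \cite{BEFF23}, and it is the only place where (P2) and (P3) are used.

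\begin{lemma}\label{lem:split}
Let $K$ be a set of boxes and let $\mu=\min_{S\subseteq K}m(S)$. Split a sequence $\pi$ into its subsequence $B$ inside $K$ and its subsequence $A$ outside $K$. Let $z\in J$ with $z<y^*$. Suppose that $W_{B'}(z)\le z$ for every prefix $B'$ of $B$, and $W_{A'\mid K}(z)\le z$ for every prefix $A'$ of $A$. Then for all $x\in J$ with $x\le z$,
\[
W_\pi(x)-z\le\mu\,\bigl(W_{A\mid K}(x)-z\bigr).
\]
\end{lemma}
\begin{proof}
Let $A_j=S_j\setminus K$ and $B_j=S_j\cap K$. If $\pi_j\in K$, give position $j$ the label $B$ and the map $G_j=F_{\pi_j\mid B_{j-1}}$. Otherwise give it the label $A$ and the map $G_j=F_{\pi_j\mid K\cup A_{j-1}}$. We claim that
\begin{equation}\label{eq:dom}
\Phi_{S_j}\le G_1\circ\dots\circ G_j\quad\text{on }J.
\end{equation}
By (P2), on $J$ we have
\[
\Phi_{S_j}=\Phi_{B_j}\circ F_{A_j\mid B_j}\le\Phi_{B_j}\circ F_{A_j\mid K}.
\]
The right side is the composition of $G_1,\dots,G_j$ with all the $B$-maps moved to the left of all the $A$-maps. We can restore the original order by repeatedly replacing an adjacent pair $G\circ G'$ by $G'\circ G$, where $G$ is a $B$-map and $G'$ is an $A$-map. In such a pair, $G=F_{i\mid S}$ and $G'=F_{i'\mid T}$ with $S\cup\{i\}\subseteq K\subseteq T$. All the maps are increasing, so by (P3) no replacement lowers the composition. This proves \eqref{eq:dom}.

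Now put $f_j(w)=G_j(p_{\pi_j}y_{\pi_j}+q_{\pi_j}w)$. Affine maps preserve averages, so \eqref{eq:W} and \eqref{eq:dom} give
\[
W_\pi(x)\le f_1\circ\dots\circ f_k(x).
\]
For the same reason $f^B_j=W_{B'}$ and $f^A_j=W_{A'\mid K}$, where $B'$ and $A'$ are the prefixes of $B$ and $A$ within the first $j$ positions. The slope of $f_j^B$ is $m(B_j)\ge\mu$. Finally, $f_j(y^*)\le G_j(y^*)\le y^*$ by (P1). Lemma~\ref{lem:inter} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:front}}

We have $W_\sigma(w)=z+m(\sigma)(w-z)$. If $m(\sigma)=0$, then by \eqref{eq:concat}
\[
W_{(\sigma,\pi\setminus\sigma)}(x)=z\ge W_\pi(z)\ge W_\pi(x),
\]
and we are done. So assume that $m(\sigma)>0$. Then $m(S)>0$ for all $S\subseteq\sigma$.

\begin{claim}\label{cl:slope}
$m(\sigma)=\min_{S\subseteq\sigma}m(S)$.
\end{claim}
\begin{proof}
Let $K\subseteq\sigma$ attain the minimum, and suppose that $m(K)<m(\sigma)$. Let $A=\sigma\setminus K$. For every prefix $A'$ of $A$, the map $W_{A'\mid K}$ has slope $m(K\cup A')/m(K)\ge1$. By \eqref{eq:top} it sends $y^*$ to at most $y^*$. Since $z<y^*$, it follows that $W_{A'\mid K}(z)\le z$. For $A'=A$ the slope exceeds $1$, so this inequality is strict. Apply Lemma~\ref{lem:split} to the sequence $\sigma$ and the set $K$, with $x=z$. As $\mu=m(K)>0$, it gives $W_\sigma(z)<z$, a contradiction.
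\end{proof}

Now let $A=\pi\setminus\sigma$. For every prefix $A'$ of $A$ we have $W_{(\sigma,A')}(z)\le z$. By \eqref{eq:concat} and $m(\sigma)>0$, this means that $W_{A'\mid\sigma}(z)\le z$. Apply Lemma~\ref{lem:split} to $\pi$ and $K=\sigma$. By Claim~\ref{cl:slope}, $\mu=m(\sigma)$. Hence
\[
W_\pi(x)\le z+m(\sigma)\bigl(W_{A\mid\sigma}(x)-z\bigr)=W_\sigma\bigl(W_{A\mid\sigma}(x)\bigr)=W_{(\sigma,A)}(x).
\]
This proves Lemma~\ref{lem:front}.\qed

\section{From Bernoulli Boxes to Arbitrary Distributions}

We now remove the restriction on the distributions. The two transformations below follow \cite{BEFF23}. We check that they apply to admissible payoffs.

\begin{theorem}\label{thm:general}
For admissible payoffs and arbitrary independent integrable values, some order is optimal for every outside option $x\in J$.
\end{theorem}
\begin{proof}
Suppose first that each $V_i$ takes finitely many values, all in the interior of $J$. Replace box $i$ by independent Bernoulli \emph{copies} $(i,y)$, one for each $y$ in the support of $V_i$. The copy $(i,y)$ has prize $y$ and success probability $\Pr(V_i=y\mid V_i\le y)$. By a telescoping product, all copies of $i$ with prize above $y$ are empty with probability $\Pr(V_i\le y)$. So the largest prize found among the copies of $i$ is distributed as $V_i$.

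For a set $S$ of copies, let $\bar S$ be the set of their original boxes, and use the payoff $\Phi_{\bar S}$. These payoffs are admissible. Condition (P1) is immediate. In (P3), either one of the two maps is the identity or the condition is one of the original ones. For (P2), let $S\subseteq T$. The original (P1) and (P2) give, on $J$,
\[
F_{\bar A\mid\bar S}\le F_{\bar A\setminus\bar T\mid\bar S}\le F_{\bar A\setminus\bar T\mid\bar T}=F_{\bar A\mid\bar T}.
\]

The new instance can imitate any original strategy by opening all copies of a box together, so its optimum is at least $\OPT(x)$. Take the order of copies from Theorem~\ref{thm:bern}, and order the original boxes by their first copies. A strategy that follows the first order can be imitated by one that follows the second. When the first copy of $i$ is requested, open box $i$, and draw the outcomes of all its copies conditioned on their largest prize being $V_i$. The imitation is paid by the same function and holds a value at least as large. So this order is optimal for every $x$.

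Now take general values, and suppose that the theorem fails. There are finitely many orders. So for some $\delta>0$, each order loses at least $\delta$ at some outside option. Choose functions $V_i'$ of $V_i$, each with finitely many values in the interior of $J$, such that
\[
\max_S D(S)\cdot\sum_i\E|V_i-V_i'|<\delta/2 .
\]
A strategy for either instance can be run on the other, by computing $V'_i$ from $V_i$ or by drawing $V_i$ given $V'_i$. This preserves any order that it follows, and changes its expected payoff by less than $\delta/2$. The order found above for the values $V_i'$ therefore loses less than $\delta$ at every outside option, a contradiction.
\end{proof}

\begin{corollary}\label{cor:sets}
Let $C$ be a monotone submodular set function and let $\gamma>0$. A single order is optimal for all outside options under each of the following payoffs:
\[
v-C(S),\qquad e^{-C(S)}\,v\ \text{ for }v\ge0,\qquad -e^{-\gamma(v-C(S))}.
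\]
\end{corollary}
\begin{proof}
Write $a=C(S\cup A)-C(S)$, which is nonnegative and nonincreasing in $S$. In the first two cases $F_{A\mid S}(y)$ is $y-a$ and $e^{-a}y$. In the third, use the coordinate $y=-e^{-\gamma v}<0$, in which $F_{A\mid S}(y)=e^{\gamma a}y$. In each case (P1) and (P2) hold and the maps commute.
\end{proof}

\section{Characterization of the Fixed-Order Property}\label{sec:char}

Recall that $\ell=-U_t/U_v$ and $\theta=-\partial_t\log\ell$.

\begin{theorem}\label{thm:char}
For a smooth utility $U$, the following are equivalent.
\begin{itemize}
\item[(a)] Every instance of $U$ with three boxes has an optimal order.
\item[(b)] With $g=U(0,\cdot)$, the following three conditions hold:
\begin{itemize}
\item[(i)] $U(t,v)=D(t)g(v)-h(t)$ for some functions $D$ and $h$;
\item[(ii)] $\theta(t,v)\ge0$ for all $t$ and $v$;
\item[(iii)] $\theta(t,v)$ is nonincreasing in $v$ for every $t$.
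\end{itemize}
\item[(c)] For every $n$ and every monotone submodular $T:2^{[n]}\to[0,\infty)$, every instance with payoffs $\Phi_S=U(T(S),\cdot)$ has an order that is optimal for all outside options.
\end{itemize}
In particular, each is equivalent to the fixed-order property.
\end{theorem}

Clearly (c) implies the fixed-order property, which implies (a). For the other implications, we first restate (ii) and (iii) under the assumption that (i) holds. In that case $D$ and $h$ are $C^2$, $D>0$ and $D(0)=1$. Fix a reference value $v_0$, and put
\[
y=g(v)-g(v_0),\qquad k(t)=U(0,v_0)-U(t,v_0).
\]
Then $U(t,v)-U(0,v_0)=D(t)y-k(t)$. Define the $C^1$ functions
\[
r=-D'/D,\qquad c=k'/D>0,\qquad \rho=r/c .
\]
They satisfy $-D'=\rho k'$ and $\ell(t,v)=(c(t)+r(t)y)/g'(v)$. Hence
\begin{equation}\label{eq:theta}
\theta(t,v_0)=-c'(t)/c(t),\qquad \theta_v(t,v_0)=-\rho'(t)\,g'(v_0).
\end{equation}
So (ii) says that $c$ is nonincreasing for every $v_0$, and (iii) says that $\rho$ is nondecreasing for every $v_0$.

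\subsection{The Conditions Are Sufficient}

\begin{proof}[Proof that (b) implies (c)]
Measure values by $g(v)$, so that the payoffs are affine. By Theorem~\ref{thm:general}, it suffices to show that they are admissible. Condition (P1) holds because $U_t<0$.

Fix $v_0$ and use the coordinate $y$ above. Waiting from time $s$ to time $t\ge s$ corresponds to the map
\[
y\mapsto dy-\kappa,\qquad d=\frac{D(t)}{D(s)},\quad \kappa=\frac{k(t)-k(s)}{D(s)}\ge0 .
\]
Integrate $-D'=\rho k'$ over $[s,t]$. Since $\rho$ is nondecreasing and $k'>0$, we get
\begin{equation}\label{eq:rho}
\rho(s)\,\kappa\le1-d\le\rho(t)\,\kappa .
\end{equation}

In (P3), the two maps belong to intervals $[s,t]$ and $[\hat s,\hat t]$ with $t\le\hat s$. Call their parameters $(d,\kappa)$ and $(\hat d,\hat\kappa)$. The required inequality is $-d\hat\kappa-\kappa\le-\hat d\kappa-\hat\kappa$, that is, $\hat\kappa(1-d)\le\kappa(1-\hat d)$. By \eqref{eq:rho},
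\[
\hat\kappa(1-d)\le\rho(t)\kappa\hat\kappa\le\rho(\hat s)\kappa\hat\kappa\le\kappa(1-\hat d).
\]

Since $v_0$ is arbitrary, it suffices to check (P2) at $y=0$, where the map takes the value $-\kappa$. Enlarging the set of open boxes makes the interval start later, by monotonicity of $T$, and makes it no longer, by submodularity. For a fixed start, a shorter interval has a smaller $\kappa$. For a fixed length $a=t-s$, we have by \eqref{eq:rho}
\[
\frac{\partial\kappa}{\partial s}=d\,c(s+a)-c(s)+c(s)\rho(s)\kappa\le d\,\bigl(c(s+a)-c(s)\bigr)\le0 .
\]
So $\kappa$ does not increase, which proves (P2).
\end{proof}

\subsection{A Test with Two Boxes}

Let $U$ be any smooth utility, possibly shifted by a constant. Measure values by $y=U(0,v)$, and write $\tilde U(t,y)$ for the utility in this coordinate. Then $\tilde U(0,y)=y$. The function $\psi(y)=-\tilde U_t(0,y)$ is positive and $C^1$. Call a compact interval $N$ of values \emph{short} if
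\[
|N|\cdot\max_N|\psi'|<\min_N\psi .
\]
Every value has a short neighborhood.

We use Bernoulli boxes and the starting time $0$. An empty box can be taken to hold the lowest outside option under consideration. We keep the notation $W_\pi$ of \eqref{eq:W}, although it need not be affine here, and write $W_{12}$ for $W_{(1,2)}$ and so on.

\begin{lemma}\label{lem:test}
Let $z,y_1,y_2$ be interior points of a short interval $N$ with $z<\min\{y_1,y_2\}$, and let $\lambda_i=\psi(z)/(y_i-z)$. Suppose that for all small $\varepsilon>0$ there are two Bernoulli boxes with prizes $y_i$, durations $t_i\in(0,\varepsilon]$ and success probabilities $p_i$, such that $p_i/t_i\to\lambda_i$ as $\varepsilon\to0$ and
\begin{equation}\label{eq:test}
W_2(z)\ge\max\{z,\,W_1(z),\,W_{12}(z)\},\qquad W_{12}(z)>W_{21}(z).
\end{equation}
Then (a) fails.
\end{lemma}
\begin{proof}
Suppose the searcher holds $w\in N$ at a time $s\le\varepsilon$. Opening box $i$ and then halting, compared with halting now, gains
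\[
p_i\bigl(\tilde U(s+t_i,\max\{w,y_i\})-\tilde U(s+t_i,w)\bigr)+\tilde U(s+t_i,w)-\tilde U(s,w)
=t_i\bigl(\gamma_i(w)+o(1)\bigr),
\]
where $\gamma_i(w)=\lambda_i(y_i-w)^+-\psi(w)$. As $N$ is short, $\lambda_i>\max_N|\psi'|$. So on $N$ the function $\gamma_i$ is positive below $z$ and negative above $z$.

Fix $x\in N$ with $x<z$, and take $\varepsilon$ small. After a success it is strictly better to halt. So for either outside option $w\in\{x,z\}$, the best strategy that starts with box $i$ earns $\max\{W_i(w),W_{ij}(w)\}$, where $j$ is the other box.

While the searcher holds $x$, each opening has a strictly positive gain. Also, $W_{12}(w)-W_{21}(w)$ does not depend on $w$. Thus
\[
W_{12}(x)>W_{21}(x)>W_2(x)>x,
\]
and every optimal strategy for $x$ starts with box $1$.

The derivatives of $W_1(z)$ and $W_{12}(z)$ in $p_1$ tend to $y_1-z>0$, and the derivative of $W_2(z)$ in $p_2$ is positive. Lower $p_1$ slightly, and then raise $p_2$ by a much smaller amount. This makes the first inequality in \eqref{eq:test} strict and keeps all the strict inequalities above. Now every optimal strategy for $z$ starts with box $2$, and Observation~\ref{obs:two} applies.
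\end{proof}

\subsection{The Conditions Are Necessary}

Assume (a). For every $t_0\ge0$, the utility $U(t_0+\cdot,\cdot)$ also satisfies (a). So whatever we deduce at time $0$ holds at all times. The next three claims give (b), and complete the proof of Theorem~\ref{thm:char}.

\begin{claim}
Condition (i) holds.
\end{claim}
\begin{proof}
We first show that $\psi$ is affine. If it is not, then it fails to be affine on the interior of some short interval. Choose points $z<\min\{y_1,y_2\}$ there for which the slopes $s_i=(\psi(y_i)-\psi(z))/(y_i-z)$ satisfy $s_1>s_2$. Take
\[
t_1=t_2=\varepsilon,\qquad p_1=\lambda_1\varepsilon-\varepsilon^{3/2},\qquad p_2=\lambda_2\varepsilon+\varepsilon^{3/2}.
\]
When the searcher holds $z$ at time $0$ or $\varepsilon$, box $i$ gains $p_i(y_i-z)-\varepsilon\psi(z)+O(\varepsilon^2)$. So up to errors $O(\varepsilon^2)$,
\[
W_1(z)-z=-\varepsilon^{3/2}(y_1-z),\quad W_2(z)-z=\varepsilon^{3/2}(y_2-z),\quad W_{12}(z)-z=\varepsilon^{3/2}(y_2-y_1).
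\]
This gives the first part of \eqref{eq:test}. For the second part,
\begin{align*}
W_{12}-W_{21}&=p_1\bigl(\tilde U(\varepsilon,y_1)-q_2\tilde U(2\varepsilon,y_1)\bigr)-p_2\bigl(\tilde U(\varepsilon,y_2)-q_1\tilde U(2\varepsilon,y_2)\bigr)\\
&=\varepsilon^2\bigl(\lambda_1\psi(y_1)-\lambda_2\psi(y_2)+\lambda_1\lambda_2(y_1-y_2)+o(1)\bigr)\\
&=\varepsilon^2\bigl(\psi(z)(s_1-s_2)+o(1)\bigr)>0 .
\end{align*}
The last equality uses $\lambda_1\lambda_2(y_1-y_2)=\psi(z)(\lambda_2-\lambda_1)$. By Lemma~\ref{lem:test}, this contradicts (a).

Hence at every time $U_t(t,v)=-r(t)U(t,v)-b(t)$ for some numbers $r(t)$ and $b(t)$. Solving for them from two fixed values of $v$ shows that they are continuous in $t$. The solution of this linear differential equation has the form (i), with $D(t)=\exp(-\int_0^tr)$.
\end{proof}

For the other two claims, fix $v_0$ and shift $U$ so that $\tilde U(t,y)=D(t)y-k(t)$. We apply Lemma~\ref{lem:test} with $z=0$, where $\psi(0)=c(0)$. We use the expansion
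\begin{equation}\label{eq:k}
k'(t)=c(0)+\bigl(c'(0)-r(0)c(0)\bigr)t+o(t).
\end{equation}

\begin{claim}
Condition (ii) holds.
\end{claim}
\begin{proof}
By \eqref{eq:theta}, we must rule out $c'(0)>0$. Suppose that it holds. Choose $0<y_1<y_2$ inside a short neighborhood of $0$. Take $t_1=t_2=\varepsilon$ and $p_i=k(\varepsilon)/(D(\varepsilon)y_i)$. Then $p_i/t_i\to\lambda_i$ and $W_1(0)=W_2(0)=0$. After the other box has failed, either box gains
\[
\eta=\frac{D(2\varepsilon)}{D(\varepsilon)}\,k(\varepsilon)-\bigl(k(2\varepsilon)-k(\varepsilon)\bigr)=-c'(0)\varepsilon^2+o(\varepsilon^2)<0,
\]
by \eqref{eq:k}. Since $q_1<q_2$, we have
\[
0>W_{12}(0)=q_1\eta>q_2\eta=W_{21}(0).
\]
So \eqref{eq:test} holds, which contradicts (a).
\end{proof}

\begin{claim}
Condition (iii) holds.
\end{claim}
\begin{proof}
By \eqref{eq:theta}, we must rule out $\rho'(0)<0$. Suppose that it holds. Then $\theta(0,\cdot)$ has a positive derivative at $v_0$. It is nonnegative on an open interval, so $\theta(0,v_0)>0$. Thus $c'(0)<0$.

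Give both boxes the same prize $y>0$, inside a short neighborhood of $0$. Take $t_2=\varepsilon$ and $p_2=k(\varepsilon)/(D(\varepsilon)y)$, so that $W_2(0)=0$. Box $1$ has a duration $\delta$ much smaller than $\varepsilon$. After box $1$ has failed, box $2$ gains
\[
\eta=p_2y\,D(\varepsilon+\delta)-\bigl(k(\varepsilon+\delta)-k(\delta)\bigr).
\]
For small fixed $\varepsilon$, by \eqref{eq:k},
\[
\lim_{\delta\to0}\frac{\eta}{\delta}=c(0)-r(\varepsilon)k(\varepsilon)-k'(\varepsilon)=-c'(0)\varepsilon+o(\varepsilon)>0 .
\]
Let $p_1=(k(\delta)-\eta)/(yD(\delta)-\eta)$. This choice makes $W_{12}(0)=W_1(0)+q_1\eta$ equal to $0$, so $W_1(0)<0$ for small $\delta$. Moreover,
\[
\lim_{\delta\to0}\frac{p_1y}{\delta}=r(\varepsilon)k(\varepsilon)+k'(\varepsilon),
\]
and the right side tends to $c(0)$ as $\varepsilon\to0$.

Finally, $W_{21}(0)/q_2=p_1y\,D(\varepsilon+\delta)-(k(\varepsilon+\delta)-k(\varepsilon))$. Using $Dr=\rho k'$ and $1-D(\varepsilon)=\int_0^\varepsilon\rho k'$, we get
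\begin{align*}
\lim_{\delta\to0}\frac{W_{21}(0)}{q_2\,\delta}
&=D(\varepsilon)r(\varepsilon)k(\varepsilon)-\bigl(1-D(\varepsilon)\bigr)k'(\varepsilon)\\
&=k'(\varepsilon)\int_0^\varepsilon\bigl(\rho(\varepsilon)-\rho(t)\bigr)k'(t)\,dt<0,
\end{align*}
because $\rho$ is strictly decreasing near $0$. So if $\delta$ is small enough in terms of $\varepsilon$, then \eqref{eq:test} holds and $p_i/t_i\to\lambda_i$. This contradicts (a).
\end{proof}

\section{Risk Aversion, Discounting and Deadlines}

We now apply the characterization to the standard families of preferences.

\begin{corollary}\label{cor:special}
Assume that each of the following utilities is smooth.
\begin{enumerate}
\item $u(v-t)$, for $v\in\R$, has the fixed-order property if and only if $u''/u'$ is constant.
\item $v-h(t)$ has the fixed-order property if and only if $h$ is concave.
\item $D(t)v-a\int_0^tD(s)\,ds$, for $v>0$ and a constant $a>0$, has the fixed-order property if and only if $D$ is exponential.
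\end{enumerate}
\end{corollary}
\begin{proof}
In the first case $\theta\equiv0$. Condition (i) says that $U_{vv}/U_v=(u''/u')(v-t)$ does not depend on $t$, that is, that $u''/u'$ is constant. In the other two cases (i) holds. In the second, $\theta=-h''/h'$ does not depend on $v$. In the third, $\theta=-r'v/(rv+a)$ with $r=-D'/D$. There (ii) is equivalent to $r'\le0$, and (iii) is equivalent to $r'\ge0$.
\end{proof}

The third case shows that condition (iii) is a real restriction. By the next theorem, hyperbolic discounting alone preserves a fixed order. Once a constant running cost is discounted along with the prize, it no longer does.

For pure discounting we need no smoothness, so hard deadlines are covered too.

\begin{theorem}\label{thm:discount}
Let $D:[0,\infty)\to[0,\infty)$ be nonincreasing, with $D(t)>0$ for some $t>0$. The utility $D(t)v$, for $v\ge0$, has the fixed-order property if and only if $D$ is log-convex, in the sense that
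\begin{equation}\label{eq:lc}
D(t+a)\,D(t+b)\le D(t)\,D(t+a+b)\qquad\text{for all }t,a,b\ge0 .
\end{equation}
\end{theorem}
\begin{proof}
Suppose that \eqref{eq:lc} holds. Then $D(a)^2\le D(0)D(2a)$, so $D$ is positive everywhere. The set function $C(S)=-\log D(t_0+\sum_{i\in S}t_i)$ is monotone and submodular, and Corollary~\ref{cor:sets} applies.

Suppose that \eqref{eq:lc} fails at $t,a,b$. Start at time $t$, and divide all payoffs by $D(t)>0$. Let $d_1,d_2,d_{12}$ be the resulting discount factors after delays $a$, $b$ and $a+b$. Then $0<d_1,d_2\le1$ and $d_{12}<d_1d_2$.

Box $1$ has duration $a$ and always holds $1/d_1$. Box $2$ has duration $b$, and holds $P/p$ with probability $p$ and $0$ otherwise. Here $P=1/d_2-1+\eta$ for a small $\eta>0$. We compute payoffs in the limit $p\to0$, for the outside options $w\in\{0,1\}$.

The best strategy that starts with box $1$ earns $\max\{1,\ d_{12}(1/d_1+P)\}$. Since $1/d_1+1/d_2-1\le1/(d_1d_2)$, this equals $1$ when $\eta$ is small. The best strategy that starts with box $2$ earns
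\[
1-d_2+\eta d_2+\max\{d_2w,\ d_{12}/d_1\}.
\]
This exceeds $1$ for $w=1$. For $w=0$ and small $\eta$ it is less than $1$. Halting at once earns $w$. So for small $p$, every optimal strategy starts with box $1$ if $w=0$ and with box $2$ if $w=1$. Observation~\ref{obs:two} completes the proof.
\end{proof}

The freedom to start at a positive time is not needed for risk aversion or for strictly decreasing $D$. For $u(v-t)$, the starting time can be absorbed by shifting all values. For strictly decreasing $D$, start at time $0$ and replace the extra box of Observation~\ref{obs:two} by a box of duration $t$. Let it hold $M$, $1$ or $0$ with probabilities $1/2$, $1/4$ and $1/4$. For large $M$ every optimal strategy opens it first, and the argument above applies to what follows.

\section{Conclusion and Open Problems}

We have characterized the smooth preferences over time and value for which a searcher can always fix her order of inspection in advance. Among attitudes to risk in wealth, only constant absolute risk aversion qualifies. Among discount functions and random deadlines, the whole log-convex class does, even though reservation values of single boxes fail there.

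Three questions remain open. The first is the complexity of computing the optimal order, for example under hyperbolic discounting with equal durations. The second is how much a fixed order can lose when risk aversion varies slowly. The third is which preferences keep a fixed order when the durations are random, so that the set of opened boxes no longer determines the elapsed time.

\end{document}
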